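\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}

\title[Birkhoff spectra of non-uniformly expanding interval maps]{A short approach to the multifractal analysis of Birkhoff averages for non-uniformly expanding interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arima's theorem on the Birkhoff spectrum of an interval map with finitely many full branches and several parabolic fixed points. Away from an explicit plateau, the spectrum is real-analytic, strictly monotone, and realized by a unique invariant measure. The proof takes place on the shift over the original finite alphabet and relies only on textbook results. It needs neither the thermodynamic formalism of countable Markov shifts nor a previously known conditional variational principle.
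\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff spectrum of a potential assigns to a number $\alpha$ the Hausdorff dimension of the set of points at which the time average of the potential equals $\alpha$. For conformal repellers and H\"older potentials it is real-analytic, by Barreira and Saussol \cite{BS}. Parabolic fixed points create a plateau in the spectrum. For maps with such points, Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} proved a conditional variational principle (see also Climenhaga \cite{C}), and Iommi and Jordan \cite{IJ} proved analyticity off the plateau when there is one parabolic point. Arima \cite{A} then obtained analyticity, strict monotonicity and uniqueness of the optimal measure for any finite number of parabolic points. The purpose of this paper is to give a simpler proof of that theorem.

We recall the setting of \cite{A}. Let $I:=[0,1]$. A map $f:I\to I$ is a \emph{non-uniformly expanding interval map} if the following hold.
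\begin{itemize}
\item[(NEI1)] There are intervals $\Delta_a\subset I$ with disjoint interiors, indexed by a finite set $\A$ with $\#\A\geq2$.
\item[(NEI2)] Each $f(\Delta_a)$ contains $(0,1)$, and $f|_{\Delta_a}$ extends to a $C^{1+\varepsilon}$ diffeomorphism $f_a$ on an open set $W_a\supset\overline{\Delta_a}$, where $0<\varepsilon\le 1$.
\item[(NEI3)] For $i$ in a non-empty set $\p\subset\A$, the branch $f_i$ has a fixed point $x_i\in\overline{\Delta_i}$ with $|f_i'(x_i)|=1$, and on $W_i\setminus\{x_i\}$ it is $C^2$ with $|f_i'|>1$. The other branches are $C^2$ with $\inf|f_a'|>1$.
\end{itemize}
For a word $w=w_1\cdots w_n$ over $\A$ put $|w|:=n$, $T_w:=f_{w_1}^{-1}\circ\cdots\circ f_{w_n}^{-1}$ and $\bar\Delta_w:=T_w(I)$. The limit set and the inducing domain are
\[
\Lambda:=\bigcap_{n\ge1}\bigcup_{|w|=n}\bar\Delta_w,
\qquad
\mathcal D:=\Lambda\cap\Big(\bigcup_{a\notin\p}\bar\Delta_a\cup\bigcup_{i\in\p,\ a\neq i}\bar\Delta_{ia}\Big).
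\]
Let $\rho$ be the first return time to $\mathcal D$. The induced map $\tilde f:=f^\rho$ is \emph{admissible} if
\begin{itemize}
\item[(F1)] there are $C\ge1$ and $\gamma>0$ with $C^{-1}\le|\tilde f'|/\rho^{1+\gamma}\le C$;
\item[(F2)] $|\tilde f''|/|\tilde f'|^2$ is uniformly bounded on the branches of $\tilde f$ that lie in the intervals $\bar\Delta_{ai}$, where $i\in\p$ and $a\ne i$.
\end{itemize}
We use two conventions that are implicit in \cite{A}. The branches in (F2) are regarded as maps of intervals. Also, $f(\Lambda)\subset\Lambda$, and at an endpoint of some $\Delta_a$ the values of $f$ and $f'$ are those of an adjacent branch.

Let $\mathcal R$ be the set of continuous functions $\phi:\Lambda\to\mathbb R$ such that
\begin{itemize}
\item[(H)] $\tilde\phi:=\sum_{k=0}^{\rho-1}\phi\circ f^k$ is locally H\"older: for some $\beta>0$, its oscillation on the cylinders of $\tilde f$ of level $n\geq1$ is $O(e^{-\beta n})$.
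\end{itemize}
The Birkhoff spectrum of $\phi$ is
\[
b(\alpha):=\dim_H\Big\{x\in\Lambda:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(f^k(x))=\alpha\Big\}.
\]
Let $M(f)$ be the set of invariant Borel probability measures on $\Lambda$. For $\mu\in M(f)$, write $h(\mu)$ for the entropy, $\lambda(\mu):=\int\log|f'|\,d\mu$, and $\dim_H\mu:=\inf\{\dim_HZ:\mu(Z)=1\}$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be the infimum and the supremum of $\int\phi\,d\mu$ over $M(f)$. Put $\alpha_i:=\phi(x_i)$ and $\delta:=\dim_H\Lambda$.

When $\gamma>2/\delta-1$ there is exactly one ergodic measure $\mu_\delta$ of dimension $\delta$; we reprove this in Proposition \ref{prop plateau}. Let $A$ be the smallest closed interval that contains all $\alpha_i$ $(i\in\p)$ and, when $\gamma>2/\delta-1$, also $\int\phi\,d\mu_\delta$.

\begin{thm}[{\cite[Theorem 1.3]{A}}]\label{thm main}
Let $f$ be a non-uniformly expanding interval map whose induced map is admissible, and let $\phi\in\mathcal R$.
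\begin{itemize}
\item[(1)] For each $\alpha\in(\alpha_{\min},\alpha_{\max})\setminus A$, exactly one $\mu_\alpha\in M(f)$ satisfies $\int\phi\,d\mu_\alpha=\alpha$, $\lambda(\mu_\alpha)>0$ and $b(\alpha)=h(\mu_\alpha)/\lambda(\mu_\alpha)$. This measure is ergodic.
\item[(2)] The spectrum $b$ is real-analytic on $(\alpha_{\min},\alpha_{\max})\setminus A$.
\item[(3)] We have $b=\delta$ on $A$ and $b<\delta$ on $(\alpha_{\min},\alpha_{\max})\setminus A$. The spectrum increases strictly on $(\alpha_{\min},\min A)$ and decreases strictly on $(\max A,\alpha_{\max})$.
\end{itemize}
\end{thm}

The constraint $\int\phi\,d\mu_\alpha=\alpha$ is tacit in the statement in \cite{A} and explicit in its proof \cite[Proposition 4.9]{A}.

The proofs in \cite{IJ,A}, and in the recent sequel \cite{A2} on rational maps, pass to a countable Markov shift. In \cite{A} the theory of \cite{MUbook} is applied there, and pressure, equilibrium measures, asymptotic variances and a measurable coboundary are then carried back to $f$. The dimension theory is imported from \cite{JJOP,MU}. We avoid all of this by means of three observations.

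First, measure the regularity of a function by the number of visits to $\mathcal D$. Then the iterates of the transfer operator of a potential $g$ for $f$ itself have finite rank, up to an error whose growth rate is the pressure $P(g-c\one_{\mathcal D})$ with $c>0$. This rate is below $P(g)$ whenever $P(g)>\max_ig(x_i)$, and analyticity, uniqueness and strict convexity follow together. Second, for $\alpha\notin A$ a supporting line of a concave function produces a potential satisfying that inequality, and the slope of the same line gives strict monotonicity. Third, the critical potential $-\delta\log|f'|$ can be handled by perturbing it into the same region.

Several ingredients have precedents. Counting returns is the idea behind Young's separation time \cite{Y}, and bounding an essential spectral radius by a pressure is classical for expanding maps (see \cite{GL}). For H\"older potentials, spectral gaps without inducing appear in Li and Rivera-Letelier \cite{LR} and in Bomfim and Carneiro \cite{BC}; the latter result is applied to Lyapunov spectra in \cite{BCF}. The closest result to our Theorem \ref{thm pressure} is due to Coronel and Monardes \cite{CM}, who allow several neutral points and assume the same pressure inequality. They use Keller's spaces and a theorem of Dobbs, and they require piecewise H\"older potentials and $\Lambda=I$. Deducing uniqueness from differentiability of the pressure is classical \cite{W92}, and our perturbation argument is in the spirit of Lanford and Ruelle \cite{LaR}. Inserting long parabolic blocks is an idea from \cite{JJOP}. Deriving the conditional variational principle from the optimal measure is also done in \cite{A2}, and the final use of the implicit function theorem follows \cite{BS,A}.

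Section \ref{sec preliminary} translates the hypotheses to the shift. Section \ref{sec thermodynamic} studies the transfer operator, and Section \ref{sec multifractal} contains the proof of Theorem \ref{thm main}.

\textbf{Notations.} We write $X\ll Y$ if $X\le CY$ for a uniform constant $C$, and $X\asymp Y$ if $X\ll Y\ll X$. We put $\mu(v):=\int v\,d\mu$ and $\osc_Zv:=\sup_Zv-\inf_Zv$. Error terms $o(|w|)$ are uniform over words of a given length.

\section{Preliminary}\label{sec preliminary}

Let $\sigma$ be the shift on $\Sigma:=\A^{\mathbb N}$, let $M(\sigma)$ be its set of invariant probability measures, and let $[w]$ be the cylinder of a word $w$. Put $S_nv:=\sum_{k=0}^{n-1}v\circ\sigma^k$.

Each $T_a$ strictly shortens intervals, and by compactness it does so by a definite factor on intervals longer than a given $\epsilon>0$. Hence $\max_{|w|=n}|\bar\Delta_w|\to0$, and $\{\pi(\omega)\}:=\bigcap_n\bar\Delta_{\omega_1\cdots\omega_n}$ defines a continuous surjection $\pi:\Sigma\to\Lambda$. We write $\phi$ also for $\phi\circ\pi$, and we define the continuous function
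\[
\psi(\omega):=\log|f'_{\omega_1}(\pi(\omega))|.
\]

Only endpoints of the intervals $\bar\Delta_w$ can have more than one preimage under $\pi$, and they have at most two. Taking itineraries therefore identifies $(\Lambda,f)$ with the restriction of $\sigma$ to the complement of a countable set. Thus $b(\alpha)=\dim_H\pi(\Sigma_\alpha)$, where $\Sigma_\alpha:=\{\omega:S_n\phi(\omega)/n\to\alpha\}$. Moreover, $M(f)$ becomes a subset of $M(\sigma)$ containing all non-atomic measures, with $\lambda(\mu)=\mu(\psi)$. From now on $\alpha_{\min}$ and $\alpha_{\max}$ are taken over $M(\sigma)$, which can only enlarge the interval between them. The measures $\mu_\alpha$ and $\mu_\delta$ will be non-atomic, so it suffices to work in $M(\sigma)$.

Call a word \emph{good} if it has at least two letters and does not end in $ii$ with $i\in\p$. Let $N(w)$ be the number of good prefixes of $w$, including $w$ itself if it is good. The set $\mathcal D$ corresponds to the open and closed set $D:=\Sigma\setminus\bigcup_{i\in\p}[ii]$, and $N(w)$ counts the visits to $D$ that can be read from the consecutive pairs of letters of $w$. In particular,
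\begin{equation}\label{eq N}
N(ww')\ge N(w)+N(w'),\qquad N(w)\ge S_{|w|}\one_D-1\ \text{ on }[w].
\end{equation}
The set $\{\rho=n\}\subset D$ is the union of the cylinders of a set $E_n$ of good words of length $n+2$. For $n\ge2$ these are the words $ai^na'$ with $i\in\p$ and $a,a'\neq i$. Hence $1\le\#E_n\le(\#\A)^3$ for all $n$.

\begin{lemma}\label{lem geometry}
\begin{itemize}
\item[(a)] We have $\psi\geq0$, $\psi>0$ on $D$, and $\psi(i^\infty)=0$ for $i\in\p$. There is $\kappa\in(0,1)$ such that $|\bar\Delta_w|\le\kappa^{N(w)}$ for all $w$.
\item[(b)] On $[w]$ we have $S_{|w|}\psi=-\log|\bar\Delta_w|+o(|w|)$, and $\osc_I\log|T_w'|=o(|w|)$. For good words both errors are $O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|T_a'|\le1$ on $I$, with equality only at $x_a$ when $a\in\p$. If $x_a$ is an endpoint of $\bar\Delta_a$, then $x_a=f_a(x_a)\in\{0,1\}$. So $x_a$ lies in no other $\bar\Delta_{a'}$. Thus $|T'_a|\le\kappa<1$ on $\bar\Delta_{a'}$ for every good pair $aa'$, which gives (a).

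Since $S_{|w|}\psi(w\tau)=-\log|T_w'(\pi(\tau))|$, the mean value theorem reduces (b) to the bounds on $\osc_I\log|T_w'|$. The bound $o(|w|)$ follows from the chain rule and the uniform shrinking of the intervals $\bar\Delta_w$.

Now let $w$ be good. Prefixing a letter changes the oscillation by $O(1)$, so assume $[w]\subset D$. Cutting at the visits to $D$ gives $w=w^{(m)}\cdots w^{(1)}aa'$. The part of $w$ after $w^{(k)}$ defines an interval of length at most $\kappa^k$, on which $T_{w^{(k)}}$ is an inverse branch of $\tilde f$. There $\log|T'_{w^{(k)}}|$ is $\varepsilon$-H\"older with a uniform constant, by (NEI2) if $|w^{(k)}|=1$ and by (F2) otherwise. Hence $\osc_I\log|T_w'|\ll1+\sum_k\kappa^{\varepsilon k}$.
\end{proof}

Only the points $i^\infty$ $(i\in\p)$ never visit $D$. So for $\mu\in M(\sigma)$,
\begin{equation}\label{eq parabolic}
\lambda(\mu)=0\iff\mu(D)=0\iff\mu\in\operatorname{Conv}\{\delta_{i^\infty}:i\in\p\},
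\end{equation}
and such measures have zero entropy.

For $\theta\in(0,1)$, let $\B$ be the space of continuous functions $v:\Sigma\to\mathbb R$ with
\[
\|v\|:=\|v\|_\infty+|v|_\theta<\infty,\qquad\text{where}\quad|v|_\theta:=\sup_w\theta^{-N(w)}\osc_{[w]}v.
\]
It is a Banach algebra containing the locally constant functions.

\begin{lemma}\label{lem cohomology}
If $\theta$ is close enough to $1$, then $\psi\in\B$, and $\phi+u-u\circ\sigma\in\B$ for some continuous function $u$.
\end{lemma}

\begin{proof}
Take $\theta\ge\max\{\kappa^\varepsilon,e^{-\beta}\}$. Then $\psi\in\B$ by (NEI2) and Lemma \ref{lem geometry}(a). Apart from a countable set, which is irrelevant by continuity, a cylinder $[w]\subset D$ lies in one cylinder of $\tilde f$ of level $N(w)-1$. So (H) gives
\begin{equation}\label{eq H}
\osc_{[w]}\tilde\phi\ll\theta^{N(w)}\qquad\text{if }[w]\subset D\text{ and }N(w)\ge2.
\end{equation}
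For each $i\in\p$ fix a letter $i^*\neq i$. Put $u(\omega):=\phi(i^*\omega)$ on $[ii]$ and $u:=0$ on $D$. Let $r(\omega):=\inf\{n\geq 0:\sigma^n\omega\in D\}$, and put $U:=u+S_r\phi$ where $r<\infty$. Then $U=0$ on $D$ and $U(\omega)=\tilde\phi(i^*\omega)$ on $[ii]$. On a cylinder $[w]$ with $N(w)\ge2$,
\[
\phi+u-u\circ\sigma=\one_D\tilde\phi+U-U\circ\sigma.
\]
Each of the three terms on the right either vanishes on $[w]$, or is $\tilde\phi$ evaluated in one cylinder $[w']\subset D$ with $N(w')\ge N(w)$. So \eqref{eq H} applies to it. For $N(w)\le1$ it suffices that the left side is bounded.
\end{proof}

Adding $u-u\circ\sigma$ changes neither $\Sigma_\alpha$ nor integrals against invariant measures. \emph{We therefore assume that $\phi,\psi\in\B$.}

We shall use the following facts from \cite[Chapters 8 and 9]{W}. Entropy is affine and upper semi-continuous on the compact set $M(\sigma)$. For continuous $g$ we have $\osc_{[w]}S_{|w|}g=o(|w|)$ and
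\begin{equation}\label{eq VP}
P(g):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_{[w]}e^{S_ng}=\max_{\mu\in M(\sigma)}\big(h(\mu)+\mu(g)\big).
\end{equation}
The maximizers, called equilibrium measures, form a compact convex set whose extreme points are ergodic.

\section{Thermodynamic formalism}\label{sec thermodynamic}

For a continuous function $g$ on $\Sigma$, define $L_gv(\omega):=\sum_{a\in\A}e^{g(a\omega)}v(a\omega)$. Then $\frac1n\log L_g^n1\to P(g)$ uniformly. By the Schauder--Tychonoff theorem, the dual of $L_g$ has a probability eigenmeasure $\nu$, and the limit just stated shows that its eigenvalue is $e^{P(g)}$. Thus
\begin{equation}\label{eq conformal}
\nu[w]=\int e^{S_{|w|}g(w\tau)-|w|P(g)}\,d\nu(\tau)>0\qquad\text{for every word }w.
\end{equation}
We consider the open set of potentials
\[
\N:=\Big\{g\in\B:P(g)>\max_{i\in\p}g(i^\infty)\Big\}.
\]

\begin{lemma}\label{lem Fredholm}
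If $g\in\N$ and $P(g)=0$, then $\Id-L_g$ is a Fredholm operator of index zero on $\B$.
\end{lemma}

\begin{proof}
For $v\in\B$ put $v_w(\omega):=v(w\omega)$. By \eqref{eq N}, $|v_w|_\theta\le\theta^{N(w)}|v|_\theta$. For $|w|=n$ it follows that $|(S_ng)_w|_\theta\le n|g|_\theta$, so $G_w:=\exp((S_ng)_w)$ satisfies $\|G_w\|\le(1+n|g|_\theta)\|G_w\|_\infty$. Fix $\tau\in\Sigma$, and compare
\[
L_g^nv=\sum_{|w|=n}v_wG_w\qquad\text{with the finite rank operator}\qquad K_nv:=\sum_{|w|=n}v(w\tau)G_w.
\]
Since $\|v_w-v(w\tau)\|\le2\theta^{N(w)}|v|_\theta$, the second part of \eqref{eq N} yields
\[
\|L_g^n-K_n\|\le\frac2\theta(1+n|g|_\theta)\sum_{|w|=n}\sup_{[w]}e^{S_n\hat g},\qquad\hat g:=g+(\log\theta)\one_D.
\]
Let $m$ be an equilibrium measure for $\hat g$. If $m(D)>0$, then $P(\hat g)\le P(g)+m(D)\log\theta<0$. If $m(D)=0$, then $P(\hat g)\le\max_ig(i^\infty)<0$ by \eqref{eq parabolic}. In both cases \eqref{eq VP} gives $\|L_g^n-K_n\|<1$ for some $n$.

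For $t\in[0,1]$, the operator $\Id-t^nL_g^n$ is therefore the sum of an invertible operator and one of finite rank. It is also the product of $\Id-tL_g$ with a commuting operator, so $\Id-tL_g$ is Fredholm. The index is constant along a continuous path of Fredholm operators \cite[Chapter IV, \S5]{K}, and it is zero at $t=0$.
\end{proof}

\begin{thm}\label{thm pressure}
The pressure is real-analytic on $\N$. Each $g\in\N$ has a unique equilibrium measure $\mu_g$, which is ergodic and has full support. For $v\in\B$, the function $p(t):=P(g+tv)$ satisfies $p'(0)=\mu_g(v)$, and $p''(0)>0$ unless $m\mapsto m(v)$ is constant on $M(\sigma)$.
\end{thm}

\begin{proof}
Subtracting a constant, assume $P(g)=0$, and write $L:=L_g$. The range of $\Id-L$ lies in $\ker\nu$. By Lemma \ref{lem Fredholm}, there is a non-zero $\eta\in\B$ with $L\eta=\eta$.

For any such $\eta$ we have $L|\eta|\ge|\eta|$. Both sides have the same $\nu$-integral, so they are equal by \eqref{eq conformal}. As $|\eta|>0$ on some cylinder $[w]$, we get $|\eta|=L^{|w|}|\eta|>0$ everywhere. Evaluation at a point is thus injective on $\ker(\Id-L)$. So this kernel is spanned by one function $\eta>0$ with $\nu(\eta)=1$, and the range of $\Id-L$ equals $\ker\nu$.

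Consider the analytic equations $L_{g'}\eta'=e^{c}\eta'$ and $\nu(\eta')=1$ for $(\eta',c)\in\B\times\mathbb R$, with parameter $g'\in\B$. At $(g',\eta',c)=(g,\eta,0)$, their linearization in the unknowns is
\[
(\xi,s)\mapsto\big((L-\Id)\xi-s\eta,\ \nu(\xi)\big),
\]
which is bijective by the previous paragraph. The analytic implicit function theorem \cite[\S15]{D} gives a solution depending analytically on $g'$ near $g$. There $\eta'>0$, so $L_{g'}^n1\asymp e^{nc}$ and $c=P(g')$. This proves analyticity.

Put $\mu_g:=\eta\nu$. It has full support, and it is invariant because $L(\eta\cdot\xi\circ\sigma)=\eta\xi$ for continuous $\xi$. Let $\eta_t$ be the eigenfunction just found for $g+tv$, and set
\[
F_t:=g+tv-p(t)+\log\eta_t-\log\eta_t\circ\sigma.
\]
Then $L_{F_t}1=1$, and therefore
\[
\mu_g(e^{F_t-F_0})=\nu\big(L(e^{F_t-g}\,\eta\circ\sigma)\big)=\nu(\eta\,L_{F_t}1)=1.
\]
Differentiating twice at $t=0$ gives $\mu_g(\dot F)=0$ and $\mu_g(\ddot F+\dot F^2)=0$. On the other hand, every $m\in M(\sigma)$ satisfies $m(\dot F)=m(v)-p'(0)$ and $m(\ddot F)=-p''(0)$. Hence
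\[
p'(0)=\mu_g(v),\qquad p''(0)=\mu_g(\dot F^2).
\]
If $p''(0)=0$, then the continuous function $\dot F$ vanishes, and $m(v)=p'(0)$ for all $m$.

Finally, let $m$ be an equilibrium measure for $g$. Then $p(t)\ge p(0)+tm(v)$ for all $t$, so $m(v)=p'(0)=\mu_g(v)$. Taking $v=\one_{[w]}$ shows that $m=\mu_g$. Being the only equilibrium measure, $\mu_g$ is ergodic.
\end{proof}

The next estimate is needed only to identify the plateau.

\begin{lemma}\label{lem Gibbs}
Let $g\in\N$ satisfy $\|g\|_\infty\le K$ and $\osc_{[w]}S_{|w|}g\le K$ for all good $w$. Then for good $w$ and $\omega\in[w]\subset D$,
\[
\mu_g[w]\asymp\mu_g(D)\,e^{S_{|w|}g(\omega)-|w|P(g)},
\]
with constants depending only on $K$ and $\#\A$.
\end{lemma}

\begin{proof}
Since $|P(g)|\le K+\log\#\A$, we may assume $P(g)=0$. By \eqref{eq conformal}, $\nu[w]\asymp e^{S_{|w|}g(\omega)}$ for good $w$, and in particular $\nu(D)\asymp1$. As $\mu_g=\eta\nu$, it remains to show that $\eta(\omega)\ll\eta(\tau)$ for all $\omega,\tau\in D$.

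Put $\tau':=\omega_1\omega_2\tau$. For every word $w$ of length $n$ the word $w\omega_1\omega_2$ is good, so $e^{S_ng(w\omega)}\ll e^{S_ng(w\tau')}$. For large $n$ we also have $\eta(w\omega)\le2\eta(w\tau')$, by uniform continuity of $\log\eta$. Hence
\[
\eta(\omega)=L_g^n\eta(\omega)\ll L_g^n\eta(\tau')=\eta(\tau')\ll L_g^2\eta(\tau)=\eta(\tau).\qedhere
\]
\end{proof}

\section{Multifractal analysis}\label{sec multifractal}

The first two lemmas are essentially known \cite{HR,JJOP,MU}. We include direct proofs, which replace the dimension theorems quoted in \cite{A}. The dimension of a measure on $\Sigma$ means that of its image under $\pi$.

\begin{lemma}\label{lem lower}
Let $\mu\in M(\sigma)$ be ergodic with $\lambda(\mu)>0$. Then $\dim_H\mu=h(\mu)/\lambda(\mu)$. Moreover, $b(\alpha)\ge h(\mu)/\lambda(\mu)$ for every $\alpha$ in the convex hull of $\mu(\phi)$ and the $\alpha_i$.
\end{lemma}

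\begin{proof}
Write $h:=h(\mu)$ and $\lambda:=\lambda(\mu)$. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, any set of full measure contains a set $Y$, of measure as close to $1$ as we wish, on which
\[
\tfrac1nS_n\phi\to\mu(\phi),\qquad\tfrac1nS_n\psi\to\lambda,\qquad-\tfrac1n\log\mu[\omega_1\cdots\omega_n]\to h
\]
uniformly. Write $\alpha$ as a convex combination $t_0\mu(\phi)+t_1\alpha_i+t_2\alpha_j$ with $i,j\in\p$. Choose words $z_k=i^{m_k}j^{m_k'}$ such that
\[
\frac{(k,m_k,m_k')}{k+|z_k|}\to(t_0,t_1,t_2),\qquad|z_k|=o(k^2),\qquad\sup_I\big|\log|T_{z_k}'|\big|=o(k).
\]
This is possible because $\log|T_{i^m}'|=o(m)$ uniformly on $I$, by Lemma \ref{lem geometry}(b). Indeed, if $t_0>0$ the first condition implies the other two, and if $t_0=0$ we let $|z_k|/k\to\infty$ slowly enough.

Cut $\omega\in Y$ into blocks $\omega^{(1)}\omega^{(2)}\cdots$ with $|\omega^{(k)}|=k$, and put
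\[
\iota(\omega):=\omega^{(1)}z_1\omega^{(2)}z_2\cdots,\qquad n_k:=1+\dots+k.
\]
The Birkhoff sum of $\phi$ along $\iota(\omega)$ up to the end of $z_k$ equals
\[
S_{n_k}\phi(\omega)+\sum_{l\le k}\big(m_l\alpha_i+m_l'\alpha_j+o(l+|z_l|)\big),
\]
and the next two blocks have length $o(n_k)$. Hence $\iota(Y)\subset\Sigma_\alpha$.

Let $J_k(\omega)$ be the interval $\bar\Delta_w$ for $w=\omega^{(1)}z_1\cdots\omega^{(k)}z_k$. The chain rule and Lemma \ref{lem geometry}(b), applied block by block, give
\[
-\log|J_k(\omega)|=S_{n_k}\psi(\omega)+o(k^2)=(\lambda+o(1))n_k.
\]
Different prefixes $\omega_1\cdots\omega_{n_k}$ give intervals with disjoint interiors. Fix $\epsilon>0$. For large $k$, an interval $J$ with $e^{-(\lambda+\epsilon)n_{k+1}}\le|J|<e^{-(\lambda+\epsilon)n_k}$ meets at most two of them, so
\[
\mu\{\omega\in Y:\pi(\iota(\omega))\in J\}\le2e^{-(h-\epsilon)n_k}.
\]
Since $n_{k+1}/n_k\to1$ and $\epsilon$ is arbitrary, the mass distribution principle gives $b(\alpha)\ge\dim_H\pi(\iota(Y))\ge h/\lambda$.

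With all $z_k$ empty, this says that $\dim_H\pi(Y)\ge h/\lambda$. Conversely, $\pi(Y)$ is covered by $e^{(h+o(1))n}$ intervals of length $e^{-(\lambda+o(1))n}$. So $\dim_H\pi(Y)=h/\lambda$ for every such $Y$, and $\dim_H\mu=h/\lambda$.
\end{proof}

\begin{lemma}\label{lem Bowen}
We have $\delta>0$, $P(-\delta\psi)=0$, and $P(-s\psi)>0$ for all $s<\delta$.
\end{lemma}

\begin{proof}
The measures $\delta_{i^\infty}$ show that $P(-s\psi)\ge0$ for all $s$. By Lemma \ref{lem lower} and \eqref{eq parabolic}, $h(\mu)\le\delta\lambda(\mu)$ for every ergodic $\mu$. Hence $P(-\delta\psi)=0$.

Suppose $P(-s\psi)=0$. Then $s>0$, because $P(0)>0$. By \eqref{eq conformal} and Lemma \ref{lem geometry}(b), the eigenmeasure for $-s\psi$ satisfies $\nu[w]\asymp|\bar\Delta_w|^s$ for good $w$. All but countably many $\omega$ have, for each $n$, a shortest good prefix of length at least $n$. For fixed $n$ these prefixes have disjoint cylinders, so the sum of $|\bar\Delta_w|^s$ over them is $\ll1$. Thus $\delta\le s$.
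\end{proof}

Let $M_\delta:=\{\mu\in M(\sigma):h(\mu)=\delta\lambda(\mu)\}$ be the set of equilibrium measures for $-\delta\psi$. Its ergodic elements are the $\delta_{i^\infty}$ and those with $\mu(D)>0$. By Lemma \ref{lem lower}, the latter are exactly the ergodic measures of dimension $\delta$. In particular they are non-atomic.

\begin{prop}\label{prop plateau}
An ergodic $\mu\in M_\delta$ with $\mu(D)>0$ exists if and only if $\gamma>2/\delta-1$, and it is then unique. Consequently $A=\{\mu(\phi):\mu\in M_\delta\}$. Moreover, $b=\delta$ on $A$.
\end{prop}

\begin{proof}
We first show that for every $\mu\in M_\delta$ and every good $w$ with $[w]\subset D$,
\begin{equation}\label{eq critical}
C^{-1}\mu(D)|\bar\Delta_w|^\delta\le\mu[w]\le C\mu(D)|\bar\Delta_w|^\delta.
\end{equation}
For locally constant $v$ put $g_t:=-\delta\psi+tv$. The numbers $\osc_{[w']}S_{|w'|}v$ are bounded over all words $w'$, and $P(g_t)\to0$ as $t\to0$. Lemmas \ref{lem geometry}(b) and \ref{lem Gibbs} therefore give a constant $C$, independent of $v$ and $w$, such that \eqref{eq critical} holds for $\mu_{g_t}$ whenever $g_t\in\N$ and $t$ is small enough in terms of $v$ and $w$. Now let $v$ be either of the functions
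\[
\one_{[w]}-C|\bar\Delta_w|^\delta\one_D,\qquad|\bar\Delta_w|^\delta\one_D-C\one_{[w]},
\]
and suppose that $\mu(v)>0$. For $t>0$ we have $P(g_t)\ge t\mu(v)>0=g_t(i^\infty)$, so $g_t\in\N$. For small $t>0$ it follows that $\mu_{g_t}(v)\le0$, and hence $P(g_t)\le P(-\delta\psi)+t\mu_{g_t}(v)\le0$. This contradiction proves \eqref{eq critical}.

By Poincar\'e recurrence, each cylinder in $D$ is a disjoint union of good cylinders, up to a set that is null for all invariant measures. By \eqref{eq critical}, two ergodic elements of $M_\delta$ that charge $D$ are thus equivalent on $D$. Distinct ergodic measures are singular, so the two coincide.

For an ergodic $\mu$ with $\mu(D)>0$, Kac's lemma states that
\begin{equation}\label{eq Kac}
\sum_{n\ge1}n\sum_{w\in E_n}\mu[w]=1.
\end{equation}
Also $|\bar\Delta_w|\asymp n^{-1-\gamma}$ for $w\in E_n$, by (F1) and Lemma \ref{lem geometry}(b). If such a $\mu$ lies in $M_\delta$, then \eqref{eq critical} forces $\sum_nn^{1-\delta(1+\gamma)}<\infty$, that is, $\gamma>2/\delta-1$.

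Conversely, assume $\gamma>2/\delta-1$. For $0<s<\delta$ we have $P(-s\psi)>0$, so $-s\psi\in\N$. Lemma \ref{lem Gibbs} and \eqref{eq Kac} give, uniformly in $s$,
\[
1\ll\mu_{-s\psi}(D)\sum_{n\geq1}n^{1-s(1+\gamma)}.
\]
So any limit point of $\mu_{-s\psi}$ as $s\uparrow\delta$ charges $D$. It lies in $M_\delta$ by upper semi-continuity of entropy. Hence some extreme point of $M_\delta$ charges $D$. We now know all extreme points of $M_\delta$, and the formula for $A$ follows.

Finally, let $\alpha\in A$. If $\gamma>2/\delta-1$, then Lemma \ref{lem lower} applied to $\mu_\delta$ gives $b(\alpha)=\delta$. Otherwise $\alpha$ lies in the convex hull of the $\alpha_i$. The same lemma applied to $\mu_{-s\psi}$ then gives $b(\alpha)>s$ for every $s<\delta$.
\end{proof}

\begin{prop}\label{prop line}
Let $\alpha\in(\alpha_{\min},\min A)$. Then $b(\alpha)<\delta$, and there is $q>0$ such that
\[
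g:=q(\alpha-\phi)-b(\alpha)\psi\in\N,\qquad P(g)=0.
\]
On the set $\{\mu\in M(\sigma):\mu(\phi)=\alpha\}$ we have $\lambda>0$, the maximum of $h/\lambda$ is $b(\alpha)$, and $\mu_\alpha:=\mu_g$ is the only maximizer.
\end{prop}

\begin{proof}
On this non-empty compact set $\lambda$ is positive, by \eqref{eq parabolic}. So $h/\lambda$ is upper semi-continuous there and attains a maximum $s$. Since $\alpha\notin A$, Lemma \ref{lem Bowen} and Proposition \ref{prop plateau} give $s<\delta$.

The function $y\mapsto\max\{h(\mu)-s\lambda(\mu):\mu(\phi)=y\}$ is concave on $[\alpha_{\min},\alpha_{\max}]$ and vanishes at the interior point $\alpha$. Let $q$ be the slope of a supporting line at $\alpha$. Then
\begin{equation}\label{eq line}
h(\mu)-s\lambda(\mu)\le q(\mu(\phi)-\alpha)\qquad\text{for all }\mu\in M(\sigma),
\end{equation}
with equality for every maximizer. In other words, $g:=q(\alpha-\phi)-s\psi$ has zero pressure, and every maximizer is an equilibrium measure for $g$.

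Taking $\mu=\delta_{i^\infty}$ in \eqref{eq line} gives $q\ge0$, and $q\neq0$ because $P(-s\psi)>0$. Thus $g(i^\infty)=q(\alpha-\alpha_i)<0$ for all $i\in\p$, so $g\in\N$. By Theorem \ref{thm pressure}, $\mu_g$ is the only maximizer. It is ergodic, so $b(\alpha)\ge s$ by Lemma \ref{lem lower}.

It remains to prove that $b(\alpha)\le s$. The function $t\mapsto P(g-t\psi)$ is non-increasing, and its derivative at $0$ is $-\lambda(\mu_g)<0$. Fix $t>0$ and write $P(g-t\psi)=-2\epsilon<0$. Let $V_n$ be the set of words $w$ of length $n$ such that $qS_n(\alpha-\phi)\ge-\epsilon n$ somewhere on $[w]$. By Lemma \ref{lem geometry}(b) and \eqref{eq VP},
\[
\sum_{w\in V_n}|\bar\Delta_w|^{s+t}\le e^{\epsilon n+o(n)}\sum_{|w|=n}\sup_{[w]}e^{S_n(g-t\psi)}=e^{-\epsilon n+o(n)}.
\]
For each $k$, the intervals $\bar\Delta_w$ with $w\in\bigcup_{n\ge k}V_n$ cover $\pi(\Sigma_\alpha)$. Hence $b(\alpha)\le s+t$ for every $t>0$.
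\end{proof}

\begin{prop}\label{prop analytic}
On $(\alpha_{\min},\min A)$ the spectrum $b$ is strictly increasing and real-analytic.
\end{prop}

\begin{proof}
Fix $\alpha$ in this interval, and let $q>0$ be as in Proposition \ref{prop line}. For $\alpha_{\min}<\alpha'<\alpha$, inequality \eqref{eq line} with $\mu=\mu_{\alpha'}$ reads
\[
(b(\alpha')-b(\alpha))\lambda(\mu_{\alpha'})\le q(\alpha'-\alpha)<0.
\]
So $b$ is strictly increasing.

Put $Q(y,s,r):=P(r(y-\phi)-s\psi)$. By Theorem \ref{thm pressure} and Proposition \ref{prop line}, $Q$ is analytic near $(\alpha,b(\alpha),q)$, and at this point
\[
Q=\partial_rQ=0,\qquad\partial_sQ=-\lambda(\mu_\alpha)<0,\qquad\partial_r^2Q>0.
\]
The Jacobian of $(Q,\partial_rQ)$ with respect to $(s,r)$ is therefore $\partial_sQ\cdot\partial_r^2Q\ne0$. So for $y$ near $\alpha$, the equations $Q=\partial_rQ=0$ have an analytic solution $(s(y),r(y))$ whose potential lies in $\N$. The first equation gives $h(\mu)\le s(y)\lambda(\mu)$ whenever $\mu(\phi)=y$. The second says that the equilibrium measure satisfies $\mu(\phi)=y$, so equality is attained. By Proposition \ref{prop line}, $s(y)=b(y)$.
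\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Proposition \ref{prop plateau} gives $b=\delta$ on $A$. Propositions \ref{prop line} and \ref{prop analytic} give all assertions on $(\alpha_{\min},\min A)$. Here $\mu_\alpha$ is ergodic with full support, so it is non-atomic and belongs to $M(f)$. Replacing $\phi$ by $-\phi$ gives the assertions on $(\max A,\alpha_{\max})$.
\end{proof}

\begin{rem}
Condition (H) was used only in Lemma \ref{lem cohomology}. By Lemma \ref{lem geometry}(a), every H\"older continuous function on $\Lambda$ lifts to an element of $\B$ when $\theta$ is close to $1$. Theorem \ref{thm main} therefore also holds for all H\"older potentials, whether or not they satisfy (H).
\end{rem}

\end{document}
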